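\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\ord{\operatorname{ord}}
\def\Id{\mathrm{Id}}
\def\e{\epsilon}
\def\la{\lambda}
\def\g{\gamma}
\def\om{\omega}

\begin{document}

\title[Optimal regularity for periodic approximation]
{Optimal regularity for periodic approximation of Lyapunov exponents of Banach cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cocycles of invertible operators on a Banach space over systems with a closing property. Kalinin and Sadovskaya proved that the upper and lower Lyapunov exponents of a bounded H\"older cocycle are approximated by the growth rates of its norms over periodic orbits. We find all moduli of continuity $\om$ for which this is true: the condition is that $\int_1^\infty s^{-2}\log \om(e^{-s})\,ds$ diverges. Boundedness can be replaced by integrability. For every other modulus we construct an $SL(2,\R)$-valued cocycle over the full shift which equals the identity over each periodic orbit and has a positive exponent. We also show that invertibility cannot be omitted, even for Lipschitz cocycles on a Hilbert space. As a corollary, the approximation holds for a generic continuous cocycle and all ergodic measures at once.
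\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Lyapunov exponents describe the growth of a linear cocycle along almost every orbit. Over a hyperbolic system they can often be recovered from the periodic orbits alone. This fact underlies the Liv\v{s}ic theorem for matrix cocycles \cite{K} and for cocycles of operators \cite{GG}, and it allows one to deduce uniform growth estimates from periodic data. It is known to hold for H\"older cocycles and to fail for some continuous ones. In this paper we locate the exact threshold for the approximation by norms, in arbitrary dimension.

Throughout, $V\ne\{0\}$ is a Banach space and $GL(V)$ is the group of its bounded invertible operators, with the metric
$$
d(A,B)=\|A-B\|+\|A^{-1}-B^{-1}\|.
$$
A {\em modulus of continuity} is a nondecreasing function $\om:[0,\infty)\to[0,\infty)$ which is positive for $r>0$ and tends to $0$ as $r\to0$.

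\begin{definition}
Given a homeomorphism $f$ of a metric space $X$ and a map $A:X\to GL(V)$, the {\em Banach cocycle} $\A$ with generator $A$ consists of the products
$$
\A_x^0=\Id,\qquad \A^n_x=A(f^{n-1}x)\cdots A(fx)A(x),\quad n\in\N.
$$
It is {\em $\om$-continuous} if there is $r_0>0$ such that
$$
d(A(x),A(y))\le\om(\dist(x,y))\quad\text{whenever }\dist(x,y)\le r_0.
$$
\end{definition}

\begin{definition}
Let $\mu$ be an ergodic $f$-invariant Borel probability measure. We call $\A$ {\em integrable} if $\log^+\|A\|$ and $\log^+\|A^{-1}\|$ belong to $L^1(\mu)$. Its {\em upper and lower Lyapunov exponents} are then the $\mu$-almost sure limits
$$
\la(\A,\mu)=\lim_{n\to\infty}\frac1n\log\|\A^n_x\|,\qquad
\chi(\A,\mu)=\lim_{n\to\infty}\frac1n\log\|(\A^n_x)^{-1}\|^{-1}.
$$
\end{definition}

We need to close orbits only when they return to a fixed set of positive measure.

\begin{definition}\label{closing}
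The pair $(f,\mu)$ has the {\em closing property} if there are a Borel set $\Lambda$ with $\mu(\Lambda)>0$ and a number $\g>0$ for which the following holds. For every $\delta>0$ there is $\beta>0$ such that, if $x,f^kx\in\Lambda$ and $\dist(x,f^kx)<\beta$, then some point $p=f^kp$ satisfies
$$
\dist(f^ix,f^ip)\le\delta e^{-\g\min\{i,\,k-i\}},\qquad 0\le i\le k.
$$
If one can take $\Lambda=X$, we say that $f$ has the closing property.
\end{definition}

The closing property of \cite[Definition 1.3]{KS19} implies this one with $\Lambda=X$, so subshifts of finite type and locally maximal hyperbolic sets are included. Hyperbolic ergodic measures of $C^{1+\text{H\"older}}$ diffeomorphisms of compact manifolds are also included, by Katok's closing lemma \cite{Kt} in the form given in \cite[Section 2.2]{KS18}.

The following is our main result.

\begin{theorem}\label{main}
Let $f$ be a homeomorphism of a separable metric space $X$, and let $\mu$ be an ergodic invariant Borel probability measure such that $(f,\mu)$ has the closing property. Let $\A$ be an integrable $\om$-continuous Banach cocycle over $f$, where
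\begin{equation}\label{div}
\int_1^\infty\frac{\log\om(e^{-s})}{s^2}\,ds=-\infty.
\end{equation}
Then for any $\e>0$ and $N\in\N$ there is a point $p=f^kp$ with $k>N$ such that
\begin{equation}\label{approx}
\Big|\la(\A,\mu)-\frac1k\log\|\A^k_p\|\Big|<\e,\qquad
\Big|\chi(\A,\mu)-\frac1k\log\|(\A^k_p)^{-1}\|^{-1}\Big|<\e.
\end{equation}
\end{theorem}

For bounded H\"older cocycles this is the theorem of Kalinin and Sadovskaya \cite[Theorem 1.4]{KS19}, which they extended to hyperbolic measures in \cite{KS18}. Condition \eqref{div} is strictly weaker than H\"older continuity. For example, the modulus given for small $r$ by
$$
\om(r)=r^{\,1/(\log\log(1/r))^{b}},\qquad b>0,
$$
is not H\"older, and it satisfies \eqref{div} exactly when $b\le1$. It is also enough to be H\"older along one sequence of scales:
\begin{equation}\label{scales}
\om(r_j)\le r_j^{\alpha}\ \text{ for some $\alpha>0$ and some sequence }0<r_j\to0.
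\end{equation}
Indeed, by monotonicity, the part of the integral over $s\ge\log(1/r_j)$ is then at most $-\alpha$ for all large $j$. Such moduli need not even satisfy the Dini condition.

In finite dimension, approximation by the exponents of periodic orbits, that is, by the eigenvalues of $\A^k_p$, was obtained by Wang and Sun \cite{WS} for the derivative cocycle and by Kalinin \cite{K} and Dai \cite{D} for H\"older cocycles. In infinite dimension the norms in \eqref{approx} cannot be replaced by spectral radii \cite{KS19,H}. Bochi \cite{Bo} was the first to test the regularity assumption. He constructed a continuous $SL(2,\R)$-valued cocycle for which one ergodic measure has a large exponent and all the others have small ones. Backes, Rilho Lemos and Rocha \cite{BLR} then showed that for matrix cocycles H\"older continuity can be replaced by the existence of continuous invariant holonomies. We know of no earlier result in this problem for a class of cocycles defined by a modulus weaker than H\"older.

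Our second result shows that \eqref{div} cannot be relaxed at all. On a full shift we use the metric $\dist(x,y)=e^{-n}$, where $n=\min\{|i|:x_i\ne y_i\}$.

\begin{theorem}\label{sharp}
Let $\om$ be any modulus of continuity which does not satisfy \eqref{div}. Then there is an $\om$-continuous $SL(2,\R)$-valued cocycle $\A$ over the full shift on two symbols such that
\begin{itemize}
\item[(i)] $\A^k_p=\Id$ whenever $p=f^kp$;
\item[(ii)] exactly one ergodic measure $\mu$ has $\la(\A,\mu)>0$.
\end{itemize}
\end{theorem}

Thus {\em the approximation \eqref{approx} holds for all $\om$-continuous cocycles in the setting of Theorem \ref{main} if and only if $\om$ satisfies \eqref{div}.} Theorem \ref{sharp} strengthens the example of \cite{Bo} in two ways: the regularity is optimal, and all the other measures have zero exponents. It also shows that the Liv\v{s}ic theorem for matrix cocycles fails for each of these moduli, for instance for $b>1$ above. For real-valued cocycles the threshold in the Liv\v{s}ic theorem is the Dini condition, see \cite{JZ}.

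The remaining assumption on the cocycle is invertibility. For H\"older cocycles it was removed by Backes \cite{Ba} in finite dimension and by Backes and Dragi\v{c}evi\'c \cite{BD} under a quasi-compactness assumption. The products $\A^n_x$ and the exponent $\la(\A,\mu)$ make sense for any bounded continuous family of operators, so one may ask whether the first inequality in \eqref{approx} needs either assumption. It does.

\begin{theorem}\label{noninv}
There is a Lipschitz map $A$ from the full shift on eight symbols to the bounded operators on a separable Hilbert space such that $\A^k_p=0$ whenever $p=f^kp$, while $\la(\A,\mu)>0$ for some ergodic measure $\mu$.
\end{theorem}

The proof in \cite{KS19} uses a Lyapunov norm and the refinements of the Subadditive Ergodic Theorem from \cite{KM,GK}. These tools give errors $e^{\e n}$, which are absorbed by H\"older continuity. We use instead an elementary statement about subadditive cocycles, Proposition \ref{rigid}. We cut a long orbit into pieces in an optimal way, paying a penalty $t$ for each piece. Along such a piece the norm of the cocycle is stable under perturbations of size $e^{-4t}$. The numbers of pieces per unit time form a convergent series in $t$, and this is the source of \eqref{div}. As in \cite{KS19,KS18}, we extend the chosen piece by a small fraction of its length before closing it.

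Theorem \ref{main} extends the growth estimates of \cite[Corollary 1.6]{KS19} to the new range of moduli, and this range contains most continuous cocycles. We write $Q(x,n)=\|\A^n_x\|\,\|(\A^n_x)^{-1}\|$ for the quasiconformal distortion.

\begin{corollary}\label{cor}
Suppose that $X$ is compact and $f$ has the closing property.

\noindent{\bf (i)} If $\A$ is an $\om$-continuous Banach cocycle and $\om$ satisfies \eqref{div}, then
$$
\lim_{n\to\infty}\max_{x\in X}\|\A^n_x\|^{1/n}=\limsup_{k\to\infty}\sup_{p=f^kp}\|\A^k_p\|^{1/k},
$$
and the same equality holds with $Q(x,n)$ and $Q(p,k)$ in place of the norms.

\noindent{\bf (ii)} For all generators in a dense $G_\delta$ subset of $C(X,GL(V))$, the equalities in (i) hold and the conclusion of Theorem \ref{main} holds for every ergodic measure.
\end{corollary}

\begin{remark}
Theorem \ref{main} concerns norms. Theorem \ref{sharp} shows that \eqref{div} is also necessary for the approximation by eigenvalues in finite dimension. We do not know whether it is sufficient for that.
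\end{remark}

Section 2 contains the result on subadditive cocycles and Section 3 the perturbation estimate. Theorem \ref{main} is proved in Section 4. The two examples and the corollary are treated in Section 5.


\section{Subadditive cocycles and rigid segments}

Functions $a_n:X\to\R$, $n\in\N$, form a {\em subadditive cocycle} if $a_{n+k}(x)\le a_k(x)+a_n(f^kx)$ for all $x$, $k$, $n$. Our examples are
$$
\log\|\A^n_x\|,\qquad \log\|(\A^n_x)^{-1}\|,\qquad\text{and their sum}\quad q_n(x)=\log Q(x,n)\ge0.
$$
If $\mu$ is ergodic and $a_1$ is integrable, then by the Subadditive Ergodic Theorem $a_n/n$ converges almost everywhere to a constant $\nu(a,\mu)\ge-\infty$. For an integrable Banach cocycle this gives the exponents $\la$ and $\chi$, and they are finite since $q_n\ge0$. If $X$ is compact and $f$ and all $a_n$ are continuous, then by a theorem of Schreiber \cite[Theorem 1]{Sch}
\begin{equation}\label{var}
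\lim_{n\to\infty}\frac1n\max_{x\in X}a_n(x)=\sup\{\nu(a,\mu):\ \mu\text{ is ergodic}\}.
\end{equation}

We denote the orbit segment $x,\dots,f^{n-1}x$ by $(x,n)$. For an interval of integers $I=[i,j)$ we put $a_I(x)=a_{j-i}(f^ix)$. A {\em partition} always means a partition into nonempty intervals, and $|P|$ is the number of its elements.

\begin{definition}
A segment $(x,n)$ is {\em $t$-rigid} for the cocycle $a$ if every partition $P$ of $[0,n)$ satisfies
$$
\sum_{I\in P}a_I(x)-a_n(x)\le t\,(|P|-1).
$$
\end{definition}

The left side is nonnegative by subadditivity. Therefore a segment which is $t$-rigid for a sum of subadditive cocycles is $t$-rigid for each of them.

\begin{proposition}\label{rigid}
Let $a_n\ge0$ be a measurable subadditive cocycle over an ergodic probability preserving system $(X,f,\mu)$, with $a_1$ integrable. Let $\mu(E)>0$, and let $\ell_t$, $t\in\N$, be positive numbers with $\sum_t1/\ell_t=\infty$. Then for infinitely many $t$ there is a $t$-rigid segment $(x,n)$ which contains a point of $E$ and has length $\ell_t\le n\le2^t$.
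\end{proposition}

\begin{proof}
Let $C=1+\int a_1\,d\mu$. By the Birkhoff Ergodic Theorem there is a point $y$ such that for all large $M$
\begin{equation}\label{birk}
\sum_{i=0}^{M-1}a_1(f^iy)\le CM,\qquad \#\{0\le i<M:f^iy\in E\}\ge\mu(E)M/2.
\end{equation}
Given $T\in\N$, we take such an $M$ divisible by $2^T$. For $t=0,\dots,T$ let
$$
F_t=\max_P\ \sum_{I\in P}\big(a_I(y)-t\big),
$$
where $P$ runs over the partitions of $[0,M)$ into intervals of length at most $2^t$, and let $P_t$ be a maximizer. Subdividing an element of $P_t$ cannot increase the sum. This says precisely that each element of $P_t$ defines a $t$-rigid segment of the orbit of $y$.

Let $t\ge1$. At most $2^{1-t}M$ elements of $P_t$ are longer than $2^{t-1}$. We cut each of them into two intervals of length at most $2^{t-1}$. The resulting partition is admissible for $F_{t-1}$, and the cutting does not decrease $\sum a_I(y)$. Hence
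$$
F_{t-1}\ge\sum_{I\in P_t}a_I(y)-(t-1)\big(|P_t|+2^{1-t}M\big)=F_t+|P_t|-(t-1)2^{1-t}M.
$$
We have $F_0\le CM$ by \eqref{birk}, and $F_T\ge-T2^{-T}M\ge-M$ since $a_n\ge0$. Summing over $t$ and using $\sum_{t\ge1}(t-1)2^{1-t}=2$, we obtain
\begin{equation}\label{count}
\sum_{t=1}^T|P_t|\le(C+3)M.
\end{equation}

Suppose that the required segment does not exist for any $t\ge t_0$. Then for $t_0\le t\le T$ each element of $P_t$ containing a time $i$ with $f^iy\in E$ is shorter than $\ell_t$. By \eqref{birk} this forces $|P_t|\ge\mu(E)M/(2\ell_t)$. Now \eqref{count} gives $\sum_{t=t_0}^T1/\ell_t\le2(C+3)/\mu(E)$ for every $T$, a contradiction.
\end{proof}


\section{Perturbation along a rigid segment}

We now show that the norm of a Banach cocycle over a rigid segment is stable under perturbations whose size depends only on $t$. No bound on the operators is needed.

\begin{proposition}\label{pert}
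Let $t\ge2$ and let $(x,n)$ be a $t$-rigid segment for the cocycle $q$, with $n\le2^t$. Suppose that $B_0,\dots,B_{n-1}\in GL(V)$ satisfy $d(B_i,A(f^ix))\le e^{-4t}$. Then for $B=B_{n-1}\cdots B_0$ and for both choices of sign,
$$
\big|\log\|B^{\pm1}\|-\log\|(\A^n_x)^{\pm1}\|\big|\le\log2.
$$
\end{proposition}

\begin{proof}
Write $A_i=A(f^ix)$, $\eta=e^{-4t}$, and $\A_I=\A^{j-i}_{f^ix}$ for $I=[i,j)$. First we note that
\begin{equation}\label{rel}
\|B_i-A_i\|\le2\eta\|A_i\|.
\end{equation}
This is clear if $\|A_i\|\ge1$. Otherwise $\|B_i\|\le2$, and \eqref{rel} follows from the identity $B_i-A_i=A_i(A_i^{-1}-B_i^{-1})B_i$.

We substitute $B_i=A_i+(B_i-A_i)$ and expand the product $B$. The terms are indexed by the sets $S\subset[0,n)$ of places where the difference is chosen, and $S=\emptyset$ gives $\A^n_x$. Let $P_S$ be the partition of $[0,n)$ into the points of $S$ and the maximal intervals of its complement. Then $|P_S|-1\le2|S|$. By \eqref{rel} and rigidity for $\log\|\A^n_x\|$, the term indexed by $S$ has norm at most
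$$
(2\eta)^{|S|}\prod_{I\in P_S}\|\A_I\|\le(2\eta e^{2t})^{|S|}\,\|\A^n_x\|.
$$
Since $2n\eta e^{2t}\le2(2/e^2)^t<1/4$, the sum over nonempty $S$ gives
$$
\|B-\A^n_x\|\le\big((1+2\eta e^{2t})^n-1\big)\|\A^n_x\|\le\tfrac12\|\A^n_x\|.
$$
This proves the claim for $B$. The metric $d$ is invariant under inversion, and the segment is also $t$-rigid for $\log\|(\A^n_x)^{-1}\|$. So the same expansion applies to $B^{-1}=B_0^{-1}\cdots B_{n-1}^{-1}$.
\end{proof}


\section{Proof of Theorem \ref{main}}

\subsection{Preliminary choices}
We first restate \eqref{div} in the form required by Proposition \ref{rigid}.

\begin{lemma}\label{series}
For $t\in\N$ let $s_t$ be the least positive integer with $\om(e^{-s_t})\le e^{-4t}$. If $\om$ satisfies \eqref{div}, then $\sum_t1/s_t=\infty$.
\end{lemma}

\begin{proof}
The function $\phi(s)=-\log\om(e^{-s})$ is nondecreasing, so \eqref{div} implies that $\sum_{s\in\N}\phi(s)/s^2=\infty$. For $s\in\N$ the inequality $s_t\le s$ is equivalent to $4t\le\phi(s)$. Hence $\phi(s)\le4+4\,\#\{t:s_t\le s\}$, and
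$$
\sum_{s\in\N}\frac{\phi(s)}{s^2}\le8+4\sum_t\sum_{s\ge s_t}\frac1{s^2}\le8+8\sum_t\frac1{s_t}.\qedhere
$$
\end{proof}

We abbreviate $\la=\la(\A,\mu)$ and $\chi=\chi(\A,\mu)$, and set
$$
L(x)=\log\big(1+\max\{\|A(x)\|,\|A(x)^{-1}\|\}\big),\qquad \bar L=\int L\,d\mu<\infty.
$$
We fix $0<\sigma\le1/2$ with $(8\bar L+8)\sigma<\e$, and $0<\delta\le\min\{1,r_0\}$ with $\om(\delta)\le1$. Let $\Lambda$, $\g$, and $\beta$ be given by Definition \ref{closing} for this $\delta$.

By Egorov's theorem and separability of $X$, there are a set $G\subset\Lambda$ of positive measure and diameter less than $\beta$, and $n_0\in\N$, such that for all $z\in G$ and $m\ge n_0$
\begin{equation}\label{G1}
\big|\log\|\A^m_z\|-\la m\big|\le\sigma m,\qquad
\big|\log\|(\A^m_z)^{-1}\|+\chi m\big|\le\sigma m,
\end{equation}
\begin{equation}\label{G2}
\Big|\sum_{i=0}^{m-1}L(f^iz)-\bar Lm\Big|\le\sigma m.
\end{equation}

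Next we apply the Birkhoff Ergodic Theorem to the indicator of $G$, for both $f$ and $f^{-1}$. For almost every $y$, the number of integers $i\in J$ with $f^iy\in G$ equals $\mu(G)|J|+o(n)$, uniformly over real intervals $J\subset[-2n,2n]$. So there are a set $E$ of positive measure and $n_1\in\N$ such that
\begin{equation}\label{gaps}
\begin{gathered}
\text{if $y\in E$ and $n\ge n_1$, then every interval $J\subset[-2n,2n]$}\\
\text{of length $\sigma n$ contains an integer $i$ with $f^iy\in G$.}
\end{gathered}
\end{equation}

\subsection{Finding the periodic point}
Let
$$
\ell_t=\max\{N,\ n_1,\ n_0/\sigma,\ s_t/(\g\sigma)\}.
$$
The ratio $\ell_t/s_t$ is bounded, so $\sum1/\ell_t=\infty$ by Lemma \ref{series}. Proposition \ref{rigid}, applied to $q$, gives $t\ge2$ and a $t$-rigid segment $(x,n)$ such that $\ell_t\le n\le2^t$ and $f^gx\in E$ for some $0\le g<n$.

The intervals $[-2\sigma n,-\sigma n]$ and $[n+\sigma n,n+2\sigma n]$ lie within distance $2n$ of $g$. By \eqref{gaps} there are integers $u,v\in[\sigma n,2\sigma n]$ such that
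$$
z:=f^{-u}x\in G\quad\text{and}\quad f^{n+v}x\in G.
$$
Put $k=u+n+v>N$. Both $z$ and $f^kz$ are in $G$, so the closing property yields $p=f^kp$ with
\begin{equation}\label{shadow}
\dist(f^iz,f^ip)\le\delta e^{-\g\min\{i,\,k-i\}},\qquad0\le i\le k.
\end{equation}

\subsection{Estimates of the norms}
For $u\le i<u+n$ the distance in \eqref{shadow} is at most $e^{-\g\sigma n}\le e^{-s_t}$, and thus $d(A(f^iz),A(f^ip))\le e^{-4t}$. Proposition \ref{pert} gives
\begin{equation}\label{middle}
\big|\log\|(\A^n_{f^up})^{\pm1}\|-\log\|(\A^n_x)^{\pm1}\|\big|\le\log2.
\end{equation}

It remains to account for the first $u$ and the last $v$ factors. For all $0\le i<k$ we have $d(A(f^iz),A(f^ip))\le\om(\delta)\le1$. Hence $A(f^iz)^{\pm1}$ and $A(f^ip)^{\pm1}$ all have norm at most $e^{L(f^iz)}$. Deleting these $u+v$ factors therefore changes each of the quantities $\log\|(\A^k_z)^{\pm1}\|$ and $\log\|(\A^k_p)^{\pm1}\|$ by at most
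$$
\Sigma=\sum_{i=0}^{u-1}L(f^iz)+\sum_{i=k-v}^{k-1}L(f^iz).
$$
Since $u\ge\sigma n\ge n_0$, we can use \eqref{G2} with $m=u$, $k-v$, and $k$. As $u+v\le4\sigma k$, we get
$$
\Sigma\le(\bar L+\sigma)u+\bar Lv+2\sigma k\le(4\bar L+3)\sigma k.
$$
Also $\log2\le\sigma k$. Together with \eqref{middle} this gives
$$
\big|\log\|(\A^k_p)^{\pm1}\|-\log\|(\A^k_z)^{\pm1}\|\big|\le2\Sigma+\log2\le(8\bar L+7)\sigma k.
$$
By \eqref{G1} with $m=k$, both differences in \eqref{approx} are at most $(8\bar L+8)\sigma<\e$. \qed


\section{Proofs of Theorems \ref{sharp} and \ref{noninv} and Corollary \ref{cor}}

\subsection{Proof of Theorem \ref{sharp}}
As in \cite{Bo}, the positive exponent will be carried by an aperiodic subsystem, and the growth will be cancelled along the orbits which leave it. Here the cancellation is exact and comes from an explicit recursion.

\medskip\noindent{\bf Blocks.}
Let $X=\{0,1\}^\Z$. Starting with the empty word $W_{-1}$, we define
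$$
W_j=0\,W_{j-1}\,01\,W_{j-1}\,1,\qquad j\ge0.
$$
The length of $W_j$ is $N_j=2^{j+3}-4$. An interval of $\Z$ on which a sequence $x\in X$ spells $W_j$, $j\ge0$, is called a {\em $j$-block} of $x$. Its {\em center} is the position of the $0$ in the middle pair $01$. For $j\ge1$ the two displayed copies of $W_{j-1}$ are its left and right {\em children}.

The word $W_j$ has equally many zeros and ones, each proper nonempty prefix has more zeros, and each proper nonempty suffix has more ones. Hence two blocks are either disjoint or nested, two blocks with the same first position coincide, and no block begins with $01$. It follows that a block properly contained in a block $J$ lies in a child of $J$. In particular, distinct blocks have distinct centers, and each block is either maximal or a child of exactly one block. We set $\tau(J)=1$ if $J$ is a left child, $\tau(J)=-1$ if it is a right child, and $\tau(J)=0$ if it is maximal.

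\medskip\noindent{\bf The cocycle.}
For $j\ge1$ let $R_j$ be the rotation of the Euclidean plane by the angle $\theta_j=\frac14\min\{1,\om(e^{-N_{j+1}})\}$. The integral in \eqref{div} converges and $\om$ is monotone, so comparison over dyadic intervals gives
$$
b:=\sum_{j\ge1}2^{-j}\log(1/\sin\theta_j)<\infty.
$$
Let $R_0=\operatorname{diag}(e^{b+8},e^{-b-8})$. We define
$$
A(x)=\begin{cases}
R_j^{\tau(J)}&\text{if $0$ is the center of a $j$-block $J$ of $x$,}\\
\Id&\text{if $0$ is not the center of a block.}
\end{cases}
$$

Whether $0$ is the center of a $j$-block with a given sign $\tau=\pm1$ is determined by the coordinates $x_i$ with $|i|<N_{j+1}$. Suppose that $\dist(x,y)=e^{-n}$ with $n\ge N_1$, and that $A(x)\ne A(y)$. Then each of $A(x)$ and $A(y)$ is either $\Id$ or $R_j^{\pm1}$ with $N_{j+1}>n$. For such $j$ we have $j\ge1$ and $d(R_j^{\pm1},\Id)\le2\theta_j\le\om(e^{-n})/2$. Thus $\A$ is $\om$-continuous.

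Define $U_0=R_0$ and $U_j=U_{j-1}^{-1}R_jU_{j-1}$. We claim that
\begin{equation}\label{prod}
\text{the product of the cocycle over a $j$-block $J$ equals }U_j^{\tau(J)}.
\end{equation}
Outside the children of $J$, only the center of $J$ can contribute a nontrivial factor. This settles the case $j=0$. For $j\ge1$ the product is, by induction, $U_{j-1}^{-1}R_j^{\tau(J)}U_{j-1}=U_j^{\tau(J)}$.

\medskip\noindent{\bf A positive exponent.}
Any $U\in SL(2,\R)$ can be written as $O_1DO_2$, where $O_1$ and $O_2$ are rotations and $D=\operatorname{diag}(\|U\|,\|U\|^{-1})$. Rotations commute, so $\|U^{-1}R_jU\|=\|D^{-1}R_jD\|\ge\|U\|^2\sin\theta_j$. Consequently
$$
2^{-j}\log\|U_j\|\ge\log\|U_0\|-\sum_{i=1}^j2^{-i}\log(1/\sin\theta_i)\ge8,
$$
and $\log\|U_j\|\ge N_j$. Applying \eqref{prod} to a left child, we get $\max_x\log\|\A^{N_j}_x\|\ge N_j$. By \eqref{var} some ergodic measure has a positive exponent.

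\medskip\noindent{\bf Periodic points and the other measures.}
Let $Z$ be the set of sequences in which the position $0$ belongs to infinitely many blocks. These blocks are nested and each extends the previous one on both sides, so they exhaust $\Z$. Hence $Z$ is invariant. If $x\notin Z$, then $\Z$ is partitioned into maximal blocks and single positions lying in no block. By \eqref{prod} the product over each element of this partition is $\Id$.

The word $W_j$ begins with $0^{j+2}1$, so a point $p=f^kp$ is not in $Z$. Its partition is $k$-periodic. Therefore $\A^k_{f^ip}=\Id$ if $i$ is the first position of an element of the partition, and $\A^k_p$ is conjugate to this matrix. This proves (i).

For any $x\notin Z$ the sequence $\A^n_x$ takes one and the same value infinitely often. So an ergodic measure which gives $Z$ measure zero has zero exponents. Suppose that $\mu$ is ergodic and $\mu(Z)=1$. We apply the Birkhoff Ergodic Theorem, for $f$ and $f^{-1}$, along the blocks containing $0$ of a typical point. It shows that the measure of each cylinder is the limit of the frequency of the corresponding word in $W_j$. Hence there is at most one such $\mu$, which proves (ii). \qed


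\subsection{Proof of Theorem \ref{noninv}}
We use a subshift in which close returns take a long time. Each periodic orbit contains a word that is forbidden in this subshift. We place two operators with zero product at the ends of such a word, and choose a norm in which they are small perturbations of the identity.

\medskip\noindent{\bf The subshift.}
Let $X$ be the full shift over the alphabet $\{0,1\}^3$. Denote by $\ord_r i$ the exponent of a prime $r$ in $i$, and consider the sequence
$$
\xi_i=(\ord_2i,\ \ord_3i,\ \ord_5i)\bmod2,\qquad i\ge1.
$$
A word is {\em legal} if it occurs in $\xi$, and {\em illegal} otherwise. Let $Y\subset X$ be the subshift of sequences all of whose words are legal. Since $\xi_{i+30^a}=\xi_i$ for $i<2^a$, by compactness some point of $Y$ spells $\xi$ from the position $0$ on.

For $m>100$ let $D_m=2^{a_2}3^{a_3}5^{a_5}$, where $a_r$ is the largest integer with $r^{a_r+1}\le m-2$. Then
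\begin{equation}\label{Dm}
D_m>(m-2)^3/900\ge4m.
\end{equation}

\begin{lemma}\label{period}
If $m>100$ and all words of length $m-1$ in $p=f^kp$ are legal, then $D_m$ divides $k$.
\end{lemma}

\begin{proof}
Suppose that a word of length $m-2$ occurs in $\xi$ at positions $i<j$, and that $c=\ord_r(j-i)<a_r$ for some $r\in\{2,3,5\}$. As $r^{c+2}\le m-2$, there is $0\le h<m-2$ with $\ord_r(i+h)=c+1$. Then $\ord_r(j+h)=c$, which contradicts $\xi_{i+h}=\xi_{j+h}$. So a legal word of length $m-2$ determines its position in $\xi$ modulo $D_m$.

Let $\rho(i)$ be this residue for the word of $p$ starting at $i$. Legality of the words of length $m-1$ gives $\rho(i+1)=\rho(i)+1$, while $\rho(k)=\rho(0)$.
\end{proof}

\noindent{\bf Stacks.}
A {\em label of level $m>100$} is a pair $[m,i]=(m,\,i\bmod D_m)$. A {\em stack} is a finite, possibly empty, word in the labels with no two equal neighbors. For a fixed label $\kappa$ the stacks split into pairs $\{w,w\kappa\}$, where $w$ does not end in $\kappa$. On the vector space with the stacks as a basis we define linear maps $B_\kappa$ and $C_\kappa$ on each pair by
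$$
B_\kappa w=w+w\kappa,\quad B_\kappa(w\kappa)=0,\qquad
C_\kappa w=w,\quad C_\kappa(w\kappa)=-w.
$$
This is the usual free product construction, applied to two-dimensional representations. Note that
\begin{equation}\label{CB}
C_\kappa B_\kappa=0.
\end{equation}

Consider the directed graph whose vertices are the pairs $(i,w)$ of a time $i\ge1$ and a stack $w$. All edges have the form $(i,w)\to(i+1,w')$. There is always an edge with $w'=w$ of cost $0$. In addition, for each $m>100$ there are the following {\em edges of level $m$}, each of cost $2m$:
\begin{itemize}
\item a {\em push}, where $w'=w\,[m,i]$, if $w$ does not end in $[m,i]$;
\item a {\em pop}, where $w=w'\,[m,i+m-1]$;
\item a {\em stay}, where $w'=w$, if $w$ ends in $[m,i]$ or in $[m,i+m-1]$.
\end{itemize}
Every nonzero entry of $B_{[m,i]}-\Id$ and of $C_{[m,i+m-1]}-\Id$ equals $\pm1$ and corresponds to one of these edges.

\begin{lemma}\label{cost}
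There is $K$ such that every path from $(1,\emptyset)$ to $(n+1,\emptyset)$ has total cost at most $Kn$.
\end{lemma}

\begin{proof}
Fix $m$ and write $D=D_m$. Each label of level $m$ that is pushed at a time $i$ is popped at a later time $j$, and $j-i\equiv1-m\pmod D$. By \eqref{Dm}, $j-i\ge D/2$. The real intervals $[i,j]\subset[1,n]$ obtained in this way have distinct endpoints and are nested or disjoint. So they form a forest under inclusion.

The leaves are disjoint, hence there are at most $2n/D$ of them. The same bound then holds for the number of intervals with two or more children. If an interval has exactly one child, its length exceeds that of the child by a positive multiple of $D$. The sets obtained by removing the child from such an interval are pairwise disjoint, so there are at most $n/D$ such intervals. Altogether there are at most $5n/D$ intervals, and at most $10n/D$ pushes and pops of level $m$.

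A stay of level $m$ can occur only in a gap between two consecutive such events. Within a gap the last label of level $m$ in the stack does not change, so the times of the stays lie in two residue classes modulo $D$. A gap of length $l$ thus contains at most $2(l/D+1)$ stays of level $m$, and all the gaps contain at most $22n/D$. The path therefore has at most $32n/D_m$ edges of level $m$. We can take $K=64\sum_{m>100}m/D_m$, which is finite by \eqref{Dm}.
\end{proof}

\noindent{\bf The Hilbert space.}
Let $\Gamma$ be the countable set of vertices that can be reached from $(1,\emptyset)$. For $v\in\Gamma$ let $c(v)$ be the supremum of the costs of paths from $(1,\emptyset)$ to $v$. By waiting and popping one can go from $v$ to some vertex $(n+1,\emptyset)$, so $c(v)$ is finite by Lemma \ref{cost}. Let $V$ be the Hilbert space with orthogonal basis $e_v$, $v\in\Gamma$, where $\|e_v\|=e^{-c(v)}$. By the definition of $c$,
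\begin{equation}\label{edge}
\|e_{v'}\|\le e^{-h}\|e_v\|\quad\text{for each edge $v\to v'$ of cost $h$.}
\end{equation}

We write $e_{(i,w)}=e_i\otimes w$, extend this notation linearly in $w$, and define
$$
\begin{aligned}
S(e_i\otimes w)&=e_{i+1}\otimes w,\\
\Delta^+_m(e_i\otimes w)&=e_{i+1}\otimes(B_{[m,i]}-\Id)w,\\
\Delta^-_m(e_i\otimes w)&=e_{i+1}\otimes(C_{[m,i+m-1]}-\Id)w.
\end{aligned}
$$
By \eqref{edge}, $\|S\|\le1$. In the normalized basis each row and each column of $\Delta_m^\pm$ has at most two nonzero entries, of absolute value at most $e^{-2m}$. Hence $\|\Delta^\pm_m\|\le2e^{-2m}$. For a symbol $a$, let $\Pi_a$ be the orthogonal projection onto the closed span of the vectors $e_{(i,w)}$ with $\xi_i=a$.

\medskip\noindent{\bf The cocycle.}
An interval of $\Z$ is illegal for $x\in X$ if $x$ spells an illegal word on it. An illegal interval $J$ is {\em active} if every other illegal interval meeting $J$ is either longer than $J$, or has the same length and begins later. Distinct active intervals are disjoint. We put $\Delta(x)=\Delta^+_m$ if $0$ is the last position of an active interval of length $m>100$, and $\Delta(x)=\Delta^-_m$ if $0$ is the first position of such an interval. Otherwise we put $\Delta(x)=0$. Finally,
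$$
A(x)=\begin{cases}
(S+\Delta(x))\,\Pi_{x_0}&\text{if the word $x_0\dots x_{99}$ is legal,}\\
0&\text{otherwise.}
\end{cases}
$$

Each of the two conditions involving $m$ is determined by the coordinates $x_i$ with $|i|<2m$. If $\dist(x,y)=e^{-n}$ with $n\ge100$, then either $\Delta(x)=\Delta(y)$, or both have norm at most $2e^{-n}$. So $\|A(x)-A(y)\|\le4e^{-n}$. As $A$ is bounded, it is Lipschitz.

For $x\in Y$ we have $A(x)=S\Pi_{x_0}$. If the word $x_0\dots x_{n-1}$ occurs in $\xi$ at position $i$, then $\A^n_xe_{(i,\emptyset)}=e_{(i+n,\emptyset)}$. Thus $\log\|\A^n_x\|$ is finite and continuous on $Y$. Taking $i=1$ and using Lemma \ref{cost}, we see that its maximum is at least $-Kn$. By \eqref{var} there is an ergodic measure $\mu$ on $Y$ with $\la(\A,\mu)>-\infty$. Multiplying $A$ by a constant makes this exponent positive and does not affect the equalities $\A^k_p=0$, which we now prove.

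\medskip\noindent{\bf Periodic points.}
Let $p=f^kp$. If $p$ contains an illegal word of length $100$, then one of the factors of $\A^k_p$ is zero. If $p_0\dots p_{k-1}$ is illegal, then the projections $\Pi_{p_j}$ annihilate the image of each basis vector, and again $\A^k_p=0$. We assume that neither is the case. Then every illegal interval of $p$ contains $\{jk-1,jk\}$ for some $j\in\Z$.

By Lemma \ref{period}, $p$ contains an illegal word. Let $m>100$ be the least length of such a word. The same lemma shows that $D_m$ divides $k$, so $k\ge4m$. Among the illegal intervals of length $m$ that contain $\{-1,0\}$, let $J=[a,b]$ be the leftmost. Since $k\ge4m$, any illegal interval of length $m$ meeting $J$ also contains $\{-1,0\}$. So $J$ and its translates $J+jk$ are active. Every illegal interval meets one of these translates, hence there are no other active intervals.

It follows that, for $0\le j<k$, the operator $\Delta(f^jp)$ equals $\Delta^+_m$ for $j=b$, equals $\Delta^-_m$ for $j=a+k>b$, and vanishes otherwise. Therefore $\A^k_p(e_i\otimes w)$ is either zero, because of the projections, or equals
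$$
e_{i+k}\otimes C_{[m,\,i+a+k+m-1]}\,B_{[m,\,i+b]}\,w.
$$
The two labels coincide, because $b=a+m-1$ and $D_m$ divides $k$. By \eqref{CB} this vector is zero, so $\A^k_p=0$. \qed


\subsection{Proof of Corollary \ref{cor}}
{\bf (i)} In both equalities the left side is clearly at least the right side. By \eqref{var}, the logarithms of the left sides are $\sup_\mu\la(\A,\mu)$ and $\sup_\mu(\la(\A,\mu)-\chi(\A,\mu))$, taken over ergodic measures. The opposite inequalities now follow from Theorem \ref{main}, since the period $k$ there can be taken arbitrarily large.

{\bf (ii)} We equip $C(X,GL(V))$ with the uniform metric induced by $d$, which is complete. Each $A$ in this space is $\om_A$-continuous for
$$
\om_A(r)=r+\sup\{d(A(x),A(y)):\dist(x,y)\le r\}.
$$
For fixed $r$ the number $\om_A(r)$ depends continuously on $A$. Hence the set
$$
\mathcal U_j=\{A:\ \om_A(r)<\sqrt r\ \text{ for some }0<r<1/j\}
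$$
is open. It contains all Lipschitz maps, and these are dense. Indeed, a Lipschitz partition of unity gives uniform approximations of $A$ in the operator norm. Since $\|A^{-1}\|$ is bounded, close approximations are invertible, and their inverses are Lipschitz and close to $A^{-1}$.

Thus $\bigcap_j\mathcal U_j$ is a dense $G_\delta$ set. For $A$ in this set $\om_A$ satisfies \eqref{scales}, and hence \eqref{div}. So Theorem \ref{main} and part (i) apply. \qed


\end{document}
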